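\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{colorlinks=true,linkcolor=black,urlcolor=black,citecolor=black}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\avg}{\operatorname{Avg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{BMO preservation and quasisymmetry in doubling spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homeomorphism from a doubling metric measure space onto a linearly locally connected one preserves BMO if and only if it is quasisymmetric and its pull-back measure is $A_\infty$. No Poincar\'e inequality, Ahlfors regularity or differentiability is needed. In $\R^n$, $n\ge2$, continuity is not needed either. An almost everywhere injective measurable map whose composition operator has norm $A$ is quasiconformal, with linear dilatation at most $e^{C(A-1)}$ for an absolute constant $C$. In uniformly perfect spaces, a measurable bijection that preserves BMO in both directions is quasi-M\"obius.
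\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020):} Primary 30L10, 30C65; Secondary 42B35.

\section{Introduction}

By a \emph{doubling space} we mean a complete metric space $(X,d)$ with more than one point, together with a Borel measure $\mu$ such that $0<\mu(2B)\le C_\mu\,\mu(B)<\infty$ for all open balls $B$. Write $u_B=\avg_Bu$ for the mean of $u$ on $B$. A locally integrable function $u$ belongs to $\BMO(X)$ when
\[
[u]=[u]_{\BMO(X)}=\sup_B\avg_B|u-u_B|<\infty .
\]
Let $(Y,d,\nu)$ be a second doubling space. A Borel map $f:X\to Y$ is a \emph{BMO map} with constant $A\ge1$ if preimages of null sets are null and
\begin{equation}\label{bmo}
[u\circ f]_{\BMO(X)}\le A\,[u]_{\BMO(Y)}\qquad\text{for all }u\in\BMO(Y).
\end{equation}
A homeomorphism $f$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,a)\le t\,d(x,b)$ implies $d(f(x),f(a))\le\eta(t)\,d(f(x),f(b))$. Its pull-back measure is $\nu_f(E)=\nu(f(E))$. We write $\nu_f\in A_\infty(\mu)$ if $\nu_f$ is doubling and there are $C,\theta>0$ such that, for all balls $B$ and Borel sets $E\subset B$,
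\begin{equation}\label{ainf}
\frac{\mu(E)}{\mu(B)}\le C\Big(\frac{\nu_f(E)}{\nu_f(B)}\Big)^{\theta}
\qquad\text{and}\qquad
\frac{\nu_f(E)}{\nu_f(B)}\le C\Big(\frac{\mu(E)}{\mu(B)}\Big)^{\theta}.
\end{equation}

Reimann \cite{Reimann} showed that quasiconformal homeomorphisms of $\R^n$, $n\ge2$, are BMO maps, and he proved a converse under regularity assumptions. Astala \cite{Astala} replaced these assumptions by BMO bounds on subdomains. Jones \cite{JonesLine} characterized the BMO homeomorphisms of the line by the $A_\infty$ condition. Wen and Zhou \cite{WZ} have recently completed the converse: every homeomorphism of $\R^n$, $n\ge2$, that is a BMO map is quasiconformal. (Throughout, quasiconformal maps may reverse orientation.) Their proof goes through Sobolev regularity and linearization, which suggests the following.

\medskip
\noindent{\bf Question.} Are BMO homeomorphisms quasisymmetric in spaces with no differentiable structure? Is it necessary to assume that the map is a homeomorphism?
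\medskip

Gotoh \cite{Gotoh} described measurable BMO maps by a density condition on pairs of sets, and Kinnunen, Korte, Marola and Shanmugalingam \cite{KKMS} extended this description to doubling spaces. In Carnot groups, Korte, Marola and Saari \cite{KMS} deduced quasiconformality under the assumption of Pansu differentiability almost everywhere. Their paper also discusses a localized result of Vodop'yanov and Greshnov.

Our answer to the first question needs only a connectivity condition on the target. Call $Y$ \emph{linearly locally connected}, or $\lambda$-LLC, if the following hold for every ball $B(y,r)$.
\begin{itemize}
\item[(L1)] Any two points of $B(y,r)$ lie in a connected subset of $B(y,\lambda r)$.
\item[(L2)] If $Y$ is bounded, any two points of $Y\setminus B(y,r)$ lie in a connected subset of $Y\setminus B(y,r/\lambda)$. If $Y$ is unbounded, each point of $Y\setminus B(y,r)$ lies in an unbounded connected subset of $Y\setminus B(y,r/\lambda)$.
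\end{itemize}
For unbounded spaces this is weaker than the usual definition. It holds with $\lambda=2$ in any geodesic space in which each point lies on an isometric copy of $\R$. Indeed, two opposite rays from a point outside $B(y,r)$ cannot both meet $B(y,r/2)$. In particular it holds in $\R^n$ for all $n\ge1$, and in every Carnot group.

\begin{theorem}\label{main}
Let $f:X\to Y$ be a homeomorphism between doubling spaces, where $Y$ is $\lambda$-LLC. The following are equivalent.
\begin{itemize}
\item[\rm(a)] $f$ is a BMO map.
\item[\rm(b)] $f$ is quasisymmetric and $\nu_f\in A_\infty(\mu)$.
\item[\rm(c)] Both $f$ and $f^{-1}$ are BMO maps.
\end{itemize}
For unbounded spaces the constants in these conditions depend only on each other and on $C_\mu,C_\nu,\lambda$. For bounded spaces they also depend on a number $\tau\in(0,1]$ for which there are $z_1,z_2,z_3\in X$ with
\begin{equation}\label{three}
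d(z_i,z_j)\ge\tau\diam X,\qquad d(f(z_i),f(z_j))\ge\tau\diam Y\qquad(i\ne j).
\end{equation}
\end{theorem}

Taking $X=Y=\R^n$ recovers the theorems of Wen--Zhou and of Jones, and arbitrary doubling measures are now allowed on both sides. Taking a Carnot group removes the differentiability hypothesis from \cite[Theorem 3.1]{KMS}.

In Euclidean space the homeomorphism hypothesis can be dropped as well. For a domain $\Omega\subset\R^n$, the seminorm of $\BMO(\Omega)$ is taken over balls contained in $\Omega$. For an invertible matrix $L$, let $H(L)=|L|\,|L^{-1}|$ be the ratio of its extreme singular values.

\begin{theorem}\label{euclid}
Let $n\ge2$ and let $\Omega\subset\R^n$ be a domain. Let $f:\Omega\to\R^n$ be a Borel map that is injective on a set of full measure. Suppose that preimages of null sets are null and that, for some $A\ge1$,
\[
[u\circ f]_{\BMO(\Omega)}\le A\,[u]_{\BMO(\R^n)}\qquad\text{for all }u\in\BMO(\R^n).
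\]
Then $f$ agrees almost everywhere with a quasiconformal homeomorphism of $\Omega$ onto a domain in $\R^n\cup\{\infty\}$, and
\begin{equation}\label{dil}
H(Df)\le e^{C_0(A-1)}\qquad\text{almost everywhere},
\end{equation}
where $C_0$ is an absolute constant. In particular, $f$ is conformal if $A=1$.
\end{theorem}

The value $\infty$ must be allowed, because the inversion $x/|x|^2$ preserves BMO \cite{RR}. For homeomorphisms of $\R^n$, the argument of \cite{WZ} gives $H(Df)\le e^{C(n)A}$. The bound \eqref{dil} is independent of the dimension and tends to $1$ as $A\downarrow1$. Its exponential growth is optimal as $A\to\infty$. We do not claim that the rate as $A\downarrow1$ is optimal.

When BMO is preserved in both directions, neither continuity nor connectedness is needed. Recall that $X$ is $P$-\emph{uniformly perfect} if $B(x,r)\setminus B(x,r/P)\neq\emptyset$ whenever $B(x,r)\ne X$. Let $\widehat X$ be $X$ if $X$ is bounded, and its one-point compactification otherwise. A homeomorphism is \emph{quasi-M\"obius} if it distorts cross-ratios by a control function $\eta$ as above; see \cite{Vaisala}.

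\begin{theorem}\label{iso}
Let $X,Y$ be uniformly perfect doubling spaces. Let $f:X\to Y$ and $g:Y\to X$ be BMO maps such that $g\circ f$ and $f\circ g$ are the identity almost everywhere. Then $f$ agrees almost everywhere with a quasi-M\"obius homeomorphism $F:\widehat X\to\widehat Y$. If $F(X)=Y$, which is automatic when both spaces are bounded, then $F:X\to Y$ is quasisymmetric and $\nu_F\in A_\infty(\mu)$.
\end{theorem}

Section~\ref{sharp} shows that neither (L1) nor (L2) can be omitted from Theorem~\ref{main}. It also shows that the measurable, one-sided statement of Theorem~\ref{euclid} is false for general LLC targets.

The proofs begin with Gotoh's density estimate, Lemma~\ref{two}. If $u$ is a cutoff function on $Y$, this estimate bounds the change in the medians of $u\circ f$ on a ball $B$ by a power of the measure of $f(B)$; see Lemma~\ref{median}. Disjoint balls have disjoint images, so these changes are summable over all scales at some point of any given connected set. This gives the main step, Lemma~\ref{thick}: if $f^{-1}(D)$ contains a large connected set, then $f^{-1}(2D)$ has large measure. A second application of Lemma~\ref{two} then yields quasisymmetry, without any differentiation.

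For Theorem~\ref{euclid}, medians give $W^{1,n}$ regularity (Lemma~\ref{sobolev}). Injectivity prevents cancellation in the degree formula, which leads to continuity and then to injectivity at every point (Lemmas~\ref{continuous} and~\ref{homeo}). The bound \eqref{dil} comes from taking powers of the differential. For Theorem~\ref{iso}, we show that $f$ induces a quasi-isometry between the hyperbolic spaces of balls.

\medskip
\noindent{\bf Acknowledgment.} The use of Gotoh's estimate to bound distances by volumes comes from \cite{KMS,WZ}, and Lemmas~\ref{median} and~\ref{sobolev} adapt the quantile argument of \cite{WZ}. The choice of a good point on a connected set and the use of LLC follow the capacity arguments of Heinonen and Koskela \cite{HK}; see \cite{KKSS,LS} for versions with Besov spaces. Lemmas~\ref{continuous} and~\ref{homeo} use classical ideas of Morrey and Reshetnyak. The blow-up and the test function behind \eqref{dil} are those of \cite[Lemmas 8--10]{WZ}, where they are credited to Y.~R.-Y.~Zhang and Y.~Zhou, following Reimann. Measurable changes of variable were studied for Sobolev spaces by Vodop'yanov and Gol'dshtein \cite{VG}.

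\section{Proof of Theorem \ref{main}}

The letters $c,C$ denote positive constants that depend only on the constants in the hypotheses at hand. The \emph{density} of a set $E$ in a ball $B$ is $\mu(E\cap B)/\mu(B)$. A \emph{median} of $v$ on $B$ is a number $m(B)$ such that $\{v\le m(B)\}$ and $\{v\ge m(B)\}$ both have density at least $1/2$ in $B$.

We use the following standard properties of doubling spaces, stated for $Y$; see \cite{Heinonen,KKMS}. Closed bounded sets are compact. There is $Q>0$ such that
\begin{equation}\label{lower}
\nu(B(z,t))\ge c\,\varepsilon^Q\nu(B(y,s))\quad\text{if these balls meet, $t\ge\varepsilon s$ and $0<\varepsilon\le1$.}
\end{equation}
If $Y$ is uniformly perfect, in particular if it is connected, there is $q>0$ such that
\begin{equation}\label{reverse}
\nu(B(y,\varepsilon s))\le C\varepsilon^q\nu(B(y,s))\quad\text{for $0<\varepsilon\le1$ and $s\le2\diam Y$.}
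\end{equation}
Finally, the John--Nirenberg inequality says that $\{|u-u_D|\ge t\}$ has density at most $2e^{-ct/[u]}$ in a ball $D$.

The first lemma is due to \cite{Gotoh,KKMS}. It is stated in \cite{KKMS} for self-maps, so we recall the short deduction.

\begin{lemma}\label{two}
Let $f:X\to Y$ be a BMO map. There are $c,\beta>0$ with the following property. If $E_1,E_2\subset Y$ are Borel sets whose preimages both have density at least $\delta>0$ in some ball $B$, then $E_1$ and $E_2$ both have density at least $c\delta^\beta$ in some ball $D\subset Y$.
\end{lemma}

\begin{proof}
We use Uchiyama's construction in the form of \cite[Theorem 2.1]{KKMS}. Suppose that $T\ge T_0(C_\nu)$ and $\min_i\nu(D\cap E_i)\le e^{-T}\nu(D)$ for every ball $D$. Then there is $u:Y\to[0,1]$ with $[u]\le C/T$ that equals $0$ almost everywhere on $E_1$ and $1$ almost everywhere on $E_2$.

The function $v=u\circ f$ satisfies $|v-v_B|\ge1/2$ almost everywhere on one of the sets $f^{-1}(E_i)$. The John--Nirenberg inequality gives $\delta\le2e^{-cT/A}$. This is false for $T=T_0+(A/c)\log(3/\delta)$. For this $T$, therefore, both densities exceed $e^{-T}$ in some ball.
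\end{proof}

In Lemmas~\ref{median}--\ref{qs}, the map $f:X\to Y$ is both a homeomorphism and a BMO map. Given a ball $D=B(y,s)\subset Y$, put
\[
u(z)=\min\Big\{1,\Big(\frac{d(z,y)}s-1\Big)^+\Big\},\qquad v=u\circ f,\qquad
\sigma(E)=\frac{\nu(f(E)\cap2D)}{\nu(2D)} .
\]
Since $f$ is bijective, $\sigma$ is a Borel probability measure on $X$. Choose a median $m(B)$ of $v$ on each ball $B$.

\begin{lemma}\label{median}
For every ball $B\subset X$ we have $|m(B)-m(\frac12B)|\le C\sigma(B)^{1/Q}$, with $C$ independent of $D$.
\end{lemma}

\begin{proof}
Suppose that the two medians differ, and call them $a,b$, where $0\le a<b\le1$. The sets
\[
E_1=f(B)\cap\{u\le a\},\qquad E_2=f(B)\cap\{u\ge b\}
\]
have preimages of density at least $1/(2C_\mu)$ in $B$. By Lemma~\ref{two}, both sets have density at least $c$ in a ball $D'$. Since $\dist(E_1,E_2)\ge(b-a)s$, the radius of $D'$ is at least $(b-a)s/2$. Since $a<1$, we have $E_1\subset2D$, so $D'$ meets $2D$. By \eqref{lower},
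\[
\nu(f(B)\cap2D)\ge\nu(E_1)\ge c\,\nu(D')\ge c\,(b-a)^Q\nu(2D).\qedhere
\]
\end{proof}

This estimate lets us pass from connected sets, which may be null, to sets of definite density.

\begin{lemma}\label{thick}
There is $\delta_0=\delta_0(A,C_\mu,C_\nu)>0$ with the following property. Let $E\subset X$ be connected, let $x\in E$, and suppose that $E\not\subset B(x,r)$. Let $D\subset Y$ be a ball.
\begin{itemize}
\item[\rm(i)] If $f(E)\subset D$, then $f^{-1}(2D)$ has density at least $\delta_0$ in $B(x,2r)$.
\item[\rm(ii)] If $f(E)\cap2D=\emptyset$, then $f^{-1}(Y\setminus D)$ has density at least $\delta_0$ in $B(x,2r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r_k=2^{-k}r$ and
\[
Z_k=\{p\in X:\sigma(B(p,r_k))>2^{-k/2}\}.
\]
Since $\sigma(X)=1$, a $2r_k$-separated subset of $Z_k$ has at most $2^{k/2}$ points. Taking a maximal one, we cover $Z_k$ by at most $2^{k/2}$ balls of radius $2r_k$. The $1$-Lipschitz function $d(x,\cdot)$ therefore maps $\bigcup_{k\ge8}Z_k$ into a set of length at most
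\[
4r\sum_{k\ge8}2^{-k/2}<r .
\]
By connectedness, the image of $E$ under this function contains $[0,r)$. Hence some point $p\in E\cap B(x,r)$ lies in no $Z_k$ with $k\ge8$.

As $v$ is continuous, $m(B(p,r_k))\to v(p)$. Lemma~\ref{median} now gives
\[
|m(B(p,r_l))-v(p)|\le C\sum_{k\ge l}2^{-k/(2Q)}\le\frac12
\]
for some $l\ge8$ depending only on $A,C_\mu,C_\nu$. In case (i), $v(p)=0$. Thus $v\le1/2$ on at least half of $B(p,r_l)$, and at these points $f$ takes values in $2D$. In case (ii), $v(p)=1$. Thus $v\ge1/2$ on at least half of $B(p,r_l)$, and at these points $f$ takes values outside $D$. Finally, $B(p,r_l)\subset B(x,2r)$, and these two balls have comparable measures.
\end{proof}

\begin{lemma}\label{qs}
If $Y$ is $\lambda$-LLC, then $f$ is quasisymmetric, with the dependence of constants stated in Theorem~\ref{main}.
\end{lemma}

\begin{proof}
Both spaces are connected, and they are either both compact or both unbounded. In the unbounded case put $\tau=1$. Let $0<d(x,a)\le d(x,b)=r$, and write
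\[
y=f(x),\qquad t=d(y,f(b)),\qquad R=d(y,f(a)).
\]
We show that $R\le Ct$. This is weak quasisymmetry. For maps between connected doubling metric spaces it implies quasisymmetry, quantitatively \cite[Theorem 10.19]{Heinonen}.

By (L1), the points $y$ and $f(b)$ lie in a connected subset of $B(y,2\lambda t)$. Apply Lemma~\ref{thick}(i) to its preimage. It follows that the preimage of
\[
E_1=B(y,4\lambda t)
\]
has density at least $\delta_0$ in $B(x,2r)$.

Put $S=\tau R/(4\lambda)$. We claim that there is a connected set $G\ni a$ with
\[
G\not\subset B(a,\tau r/2),\qquad f(G)\cap B(y,2S)=\emptyset .
\]
In the unbounded case, (L2) gives an unbounded connected subset of $Y\setminus B(y,R/\lambda)$ containing $f(a)$. Its preimage is unbounded, because $f$ maps bounded sets to bounded sets, and we take this preimage as $G$. In the bounded case, at most one of the points $z_i$ in \eqref{three} lies in $B(a,\tau r/2)$, and at most one has its image in $B(y,\tau R/2)$. Let $z_i$ be a point that does neither. Use (L2) to join $f(z_i)$ to $f(a)$ outside $B(y,2S)$, and take the preimage. This proves the claim.

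By Lemma~\ref{thick}(ii), the preimage of
\[
E_2=Y\setminus B(y,S)
\]
has density at least $\delta_0$ in $B(a,\tau r)$. Hence it has density at least $c$ in $B(x,2r)$. Lemma~\ref{two} gives a ball $D'$ in which $E_1$ and $E_2$ both have density at least $c$.

If $S<8\lambda t$, we are done. Otherwise $D'$ has radius at least $S/4$, and \eqref{lower} gives
\[
\nu(B(y,4\lambda t))\ge c\,\nu(D')\ge c\,\nu(B(y,S)).
\]
By \eqref{reverse}, this forces $t\ge cS$.
\end{proof}

It remains to treat the measures. The next lemma does not require connectedness.

\begin{lemma}\label{weight}
Let $f:X\to Y$ be an $\eta$-quasisymmetric homeomorphism of doubling spaces, with $X$ $P$-uniformly perfect. Then $\nu_f$ is doubling. Moreover, $f$ is a BMO map if and only if the first inequality in \eqref{ainf} holds. The constants depend only on each other and on $\eta,P,C_\mu,C_\nu$.
\end{lemma}

\begin{proof}
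For $B=B(x,r)$ put $\ell(B)=\sup_{z\in B}d(f(z),f(x))>0$. Quasisymmetry gives
\begin{equation}\label{round}
B\big(f(x),\ell(B)/\eta(1)\big)\subset f(B)\subset D_B:=B\big(f(x),2\ell(B)\big).
\end{equation}
By uniform perfectness, $\ell(2B)\le\eta(2P)\ell(B)$. Thus $\nu_f(B)$ is comparable to $\nu(D_B)$, and $\nu_f$ is doubling.

Assume the first inequality in \eqref{ainf}. Then preimages of null sets are null. By the John--Nirenberg inequality on $D_B$, the set $\{|u\circ f-u_{D_B}|\ge t\}$ has $\mu$-density at most $Ce^{-c\theta t/[u]}$ in $B$. Integration in $t$ gives \eqref{bmo}.

Conversely, let $f$ be a BMO map, and let $E\subset B$ satisfy $\mu(E)=\delta\mu(B)>0$. We must prove that
\begin{equation}\label{goal}
\nu_f(E)\ge c\,\delta^\beta\nu_f(B).
\end{equation}
First suppose that $B(x,3Pr)\ne X$. Choose $x'$ with $3r\le d(x,x')<3Pr$, and put $B'=B(x',r)$. For $w,z\in B$ and $z'\in B'$ we have $d(w,z)\le2d(z,z')$. It follows that
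\[
\dist(f(B),f(B'))\ge\frac{\ell(B)}{2\eta(2)} .
\]
The sets $E$ and $B'$ have density at least $c\delta$ in $B(x,4Pr)$. By Lemma~\ref{two}, $f(E)$ and $f(B')$ have density at least $c\delta^\beta$ in some ball $D$. This ball meets $D_B$ and has radius at least $c\,\ell(B)$. So $\nu(D)\ge c\,\nu(D_B)$, and \eqref{goal} follows.

If $B(x,3Pr)=X$, then $\mu(B)\ge c\mu(X)$. Cover $X$ by a bounded number of balls $B_i$ of radius $\diam X/(7P)$. The set $E$ has density at least $c\delta$ in one of them. The first case applies to that ball, and $\nu_f(B_i)\ge c\,\nu_f(X)$ by doubling. This again gives \eqref{goal}.
\end{proof}

The symmetry of the $A_\infty$ relation goes back to Coifman and Fefferman \cite{CF}. We include the argument because some definitions of $A_\infty$ differ in metric spaces.

\begin{lemma}\label{symmetry}
If $\nu_f$ is doubling, then the first inequality in \eqref{ainf} implies the second, with other constants.
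\end{lemma}

\begin{proof}
Take a system of dyadic cubes in $X$ \cite{HytK}. These form nested Borel partitions, and each cube lies between two balls with radii comparable to its scale. Both measures are doubling, so the first inequality also holds on cubes. Applying it to complements gives $\varepsilon>0$ such that, for Borel subsets $G$ of a cube $S$,
\[
\mu(G)\le\tfrac12\mu(S)\quad\Longrightarrow\quad\nu_f(G)\le(1-\varepsilon)\nu_f(S).
\]
Let $M$ bound the ratio of the $\mu$-measures of a cube and a child of that cube. Let $E$ be relatively open in a cube $S_0$, with $\mu(E)\le(2M)^{-N}\mu(S_0)$. For $1\le k\le N$, let $U_k$ be the union of the maximal subcubes of $S_0$ in which $E$ has $\mu$-density greater than $(2M)^{-k}$. Then $E\subset U_1\subset\dots\subset U_N$.

If $S$ is a maximal cube of $U_{k+1}$, comparison with its parent gives
\[
\mu(U_k\cap S)\le(2M)^k\mu(E\cap S)\le\tfrac12\mu(S).
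\]
Hence $\nu_f(U_k)\le(1-\varepsilon)\nu_f(U_{k+1})$, and so $\nu_f(E)\le(1-\varepsilon)^{N-1}\nu_f(S_0)$. By outer regularity, the second inequality holds for all Borel subsets of cubes. To finish, cover a ball by a bounded number of cubes of comparable scale.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemmas~\ref{qs}--\ref{symmetry} show that (a) implies (b), and (c) trivially implies (a).

Assume (b). Then $f$ is a BMO map by Lemma~\ref{weight}. The inverse $f^{-1}$ is quasisymmetric. So, by \eqref{round}, for each ball $D\subset Y$ there is a ball $B$ with $cB\subset f^{-1}(D)\subset B$. In particular $\nu_f(B)\le C\nu(D)$. For Borel sets $E\subset D$, the second inequality in \eqref{ainf} now gives
\[
\frac{\nu(E)}{\nu(D)}\le C\Big(\frac{\mu(f^{-1}(E))}{\mu(f^{-1}(D))}\Big)^\theta .
\]
Lemma~\ref{weight}, applied to $f^{-1}$, proves (c).
\end{proof}

\section{Proof of Theorem \ref{euclid}}

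Let $\pi:\R^n\to\Sph^n\subset\R^{n+1}$ be the inverse stereographic projection, and put $F=\pi\circ f$. Write $\vol$ for the volume on $\Sph^n$. Choose a Borel set $\Omega_0\subset\Omega$ of full measure on which $f$ is injective. Injective Borel maps send Borel sets to Borel sets, so
\[
\sigma(E)=\vol(F(E\cap\Omega_0))
\]
is a finite Borel measure. Remove from $\Omega_0$ a null set carrying the singular part of this measure. Then $\sigma=w\,dx$ with $w\in L^1(\Omega)$, and removing further null sets does not change $\sigma$. The set $F(\{w=0\}\cap\Omega_0)$ is null, and so is its preimage. Thus $w>0$ almost everywhere.

\begin{lemma}\label{sobolev}
We have $F\in W^{1,n}_\loc(\Omega,\R^{n+1})$. If $J_F$ denotes the Jacobian of $F$ as a map into $\Sph^n$, then $|J_F|=w$ and $|DF|^n\le K|J_F|$ almost everywhere, where $K=K(n,A)$.
\end{lemma}

\begin{proof}
Suppose that Borel sets $E_1,E_2\subset\R^n$ both have density at least $\kappa$ in $D=B(z,t)$. We claim that
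\begin{equation}\label{sphere}
\dist(\pi(E_1),\pi(E_2))^n\le C(n,\kappa)\vol(\pi(E_1)).
\end{equation}
Put $M=1+|z|+t$. The conformal factor of $\pi$ is $2/(1+|y|^2)$, so $\vol(\pi(E_1))\ge c\,(t/M^2)^n$. Each set $D\cap E_i$ contains a point $y_i$ with $1+|y_i|\ge cM$. Indeed, any point will do if $|z|\ge2t$, and otherwise we choose one with $|y_i|\ge\kappa^{1/n}t/2$. Then
\[
|\pi(y_1)-\pi(y_2)|=\frac{2|y_1-y_2|}{\sqrt{(1+|y_1|^2)(1+|y_2|^2)}}\le\frac{Ct}{M^2},
\]
which proves \eqref{sphere}.

Let $v$ be a coordinate of $F$, and let $m(B)$ denote its medians. Lemma~\ref{two} remains valid for balls with $5B\subset\Omega$, because its proof uses the source space only through the John--Nirenberg inequality on $B$. Let $B'\subset B$ be a ball of half the radius. If $m(B)$ and $m(B')$ differ, call them $a<b$. Apply Lemma~\ref{two} and \eqref{sphere} to the images under $f$ of $B\cap\Omega_0\cap\{v\le a\}$ and $B\cap\Omega_0\cap\{v\ge b\}$. This gives
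\begin{equation}\label{med}
|m(B)-m(B')|^n\le C\sigma(B).
\end{equation}

Take a maximal $r$-separated set $\{x_i\}\subset\R^n$. Let $\{\varphi_i\}$ be a smooth partition of unity subordinate to the balls $B_i=B(x_i,2r)$, with $|\nabla\varphi_i|\le C/r$. On a ball $U\Subset\Omega$, and for small $r$, set $v_r=\sum_im(B_i)\varphi_i$. These functions are uniformly bounded, and they converge to $v$ at its Lebesgue points. Since $\sum_i\nabla\varphi_i=0$, inequality \eqref{med} gives
\[
|\nabla v_r(x)|^n=\Big|\sum_i\big(m(B_i)-m(B(x,4r))\big)\nabla\varphi_i(x)\Big|^n\le C\avg_{B(x,4r)}w .
\]
By weak compactness, $v\in W^{1,n}(U)$ and $\int_U|\nabla v|^n\le C\int_Uw$. As $U$ is arbitrary, $|DF|^n\le Kw$ almost everywhere.

Outside a null set, $\Omega$ is a countable union of Borel sets on which the Sobolev map $F$ is Lipschitz. Remove that null set from $\Omega_0$. The area formula \cite[3.2.5]{Federer} and injectivity give
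\begin{equation}\label{area}
\int_E\psi(F)\,|J_F|\,dx=\int_{F(E\cap\Omega_0)}\psi\,d\vol
\end{equation}
for Borel sets $E$ and Borel functions $\psi\ge0$. Taking $\psi=1$ shows that $|J_F|=w$.
\end{proof}

At this stage $J_F$ might change sign. For a ball $B\subset\Omega$, define $s_B:\Sph^n\to\{-1,0,1\}$ by $s_B(F(x))=\operatorname{sgn}J_F(x)$ for $x\in B\cap\Omega_0$, and $s_B=0$ elsewhere. This is well defined by injectivity, and $\vol\{s_B\ne0\}=\sigma(B)$. For a smooth $(n-1)$-form $\alpha$ on $\Sph^n$ and a Lipschitz function $\varphi$ with compact support in $\Omega$, we have
\begin{equation}\label{stokes}
\int_{\Sph^n}s_B\,d\alpha=\int_BF^*d\alpha,\qquad
\int_\Omega\varphi\,F^*d\alpha=-\int_\Omega d\varphi\wedge F^*\alpha .
\end{equation}
The first identity follows from \eqref{area}. For the second, extend $\alpha$ to a smooth compactly supported form on $\R^{n+1}$ and mollify $F$.

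\begin{lemma}\label{continuous}
The map $F$ has a continuous representative.
\end{lemma}

\begin{proof}
Since $w\in L^1$, there is $r_0>0$ such that $\sigma(B)\le\vol(\Sph^n)/2$ for every ball $B\subset\Omega$ of radius at most $r_0$. Fix $x\in\Omega$, and consider $B_r=B(x,r)\Subset\Omega$ with $r\le r_0$. Use \eqref{stokes} with radial cutoffs that converge to $\chi_{B_r}$. For almost every $r$ and all $\alpha$, we obtain
\[
\Big|\int_{\Sph^n}s_{B_r}\,d\alpha\Big|\le C\|\alpha\|_\infty\int_{\partial B_r}|DF|^{n-1}.
\]
This bounds the total variation of $s_{B_r}$. That function vanishes on at least half of the sphere. The Sobolev--Poincar\'e inequality for functions of bounded variation, followed by H\"older's inequality, gives
\[
\sigma(B_r)^{\frac{n-1}n}\le C\int_{\partial B_r}|DF|^{n-1}\le C\Big(r\int_{\partial B_r}|DF|^n\Big)^{\frac{n-1}n}.
\]
Thus $e(r)=\int_{B_r}|DF|^n$ satisfies $e(r)\le K\sigma(B_r)\le Cre'(r)$. Hence $r^{-\gamma}e(r)$ is nondecreasing for some $\gamma=\gamma(n,A)\in(0,1)$. So $r^{-\gamma}e(r)$ is bounded for small $r$, locally uniformly in $x$. Morrey's Dirichlet growth theorem gives a locally H\"older continuous representative.
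\end{proof}

From now on $F$ denotes this representative, and we remove from $\Omega_0$ the null set on which $F$ was changed.

\begin{lemma}\label{homeo}
The map $F$ is injective on $\Omega$, and $J_F$ has almost everywhere the same sign.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$ and put $y_0=F(x_0)$. We first find arbitrarily small balls $B$ centered at $x_0$ with $y_0\notin F(\partial B)$. Put
\[
g=\log\log\frac{10}{|F-y_0|},\qquad g_k=\min\{g,k\}.
\]
By Lemma~\ref{sobolev} and \eqref{area}, and because $n\ge2$,
\[
\int_\Omega|\nabla g_k|^n\le K\int_{\Sph^n}\Big(|y-y_0|\log\frac{10}{|y-y_0|}\Big)^{-n}d\vol(y)<\infty .
\]
Also $g<\infty$ almost everywhere. By the Poincar\'e inequality, the continuous functions $g_k$ are therefore bounded in $W^{1,n}(B(x_0,\rho))$ whenever $B(x_0,\rho)\Subset\Omega$. The Sobolev embedding on spheres of dimension $n-1$ shows that
\[
\sup_k\int_{\rho/2}^{\rho}\max_{\partial B(x_0,r)}g_k^n\,dr<\infty .
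\]
By monotone convergence, $g$ is bounded on almost all of these spheres. Their images omit $y_0$.

Take such a ball $B$, and choose an open spherical cap $V\ni y_0$ whose closure misses $F(\partial B)$. In \eqref{stokes}, take $\alpha$ supported in $V$, and take $\varphi\in C_c^\infty(B)$ equal to $1$ near the compact set $B\cap F^{-1}(\overline V)$. Then $\int s_B\,d\alpha=0$. So $s_B$ is almost everywhere constant on $V$. The constant is $\pm1$, because the nonempty open set $B\cap F^{-1}(V)$ has positive $\sigma$-measure.

It follows that $\operatorname{sgn}J_F$ is almost everywhere constant near $x_0$, and hence on the connected set $\Omega$. It also follows that $F(B\cap\Omega_0)$ contains almost every point of a neighborhood of $y_0$. If two distinct points had the same image, we could choose disjoint such balls around them. This would contradict injectivity on $\Omega_0$.
\end{proof}

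For an invertible matrix $L$, let $\mathcal N(L)$ be the least constant such that $[u\circ L]\le\mathcal N(L)[u]$ for all bounded continuous $u$ on $\R^n$. This quantity is submultiplicative. It does not change when $L$ is multiplied by a nonzero scalar, or on either side by an orthogonal matrix.

\begin{lemma}\label{linear}
If $\mathcal N(L)\le A$ with $A\ge1$, then $\log H(L)\le C_0(A-1)$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
All constants in this proof are absolute. By the singular value decomposition we may assume that $L=\operatorname{diag}(1,s_2,\dots,s_n)$, where $1\ge s_2\ge\dots\ge s_n=e^{-N}$ and $N=\log H(L)>0$. Define
\[
\zeta(a)=\max\{-1,\min\{a,1\}\},\qquad\Lambda(b)=\min\{\log^+(1/|b|),N\},\qquad v(a,b)=\zeta(a)\Lambda(b).
\]
Then $[v]_{\BMO(\R^2)}\le C$, as in \cite[Lemma 9]{WZ}. Indeed, on a square $I\times J$ with $a_0\in I$,
\[
|v(a,b)-\zeta(a_0)\Lambda_J|\le|\Lambda(b)-\Lambda_J|+\Lambda_J\min\{2,|J|\},
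\]
while $[\Lambda]_{\BMO(\R)}\le C$ and $\Lambda_J\le C(1+\log^+(1/|J|))$.

Put $u(y)=v(y_1,y_n)$. Project the normalized measure of an $n$-dimensional ball of radius $t\sqrt n$ to the $(y_1,y_n)$-plane. At displacement $\xi$ from the center, the resulting probability density is
\[
p(\xi)=\frac1{2\pi t^2}\Big(1-\frac{|\xi|^2}{nt^2}\Big)^{(n-2)/2}\chi_{\{|\xi|<t\sqrt n\}} .
\]
Therefore
\[
p(\xi)\le\frac e{2\pi t^2}\,e^{-|\xi|^2/(2t^2)}\quad\text{for all }\xi,\qquad
p(\xi)\ge\frac{e^{-1/2}}{2\pi t^2}\quad\text{for }|\xi|\le t .
\]
Let $D$ be the disk $\{|\xi|<t\}$. We have $\avg_{2^jD}|v-v_D|\le C(j+1)$ for $j\ge0$. Summing over dyadic annuli with the upper bound on $p$ gives $[u]_{\BMO(\R^n)}\le C$.

The function $u\circ L$ is odd in $y_1$, and it equals $N\zeta(y_1)$ when $|y_n|\le1$. On the ball $B(0,\sqrt n)$, the lower bound on $p$ thus gives $[u\circ L]\ge cN$. Hence $\mathcal N(L)\ge c\log H(L)$. Applying this to the powers of the diagonal matrix $L$, we obtain
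\[
c\,kN\le\mathcal N(L^k)\le A^k\qquad(k=1,2,\dots).
\]
If $A>e$, take $k=1$ and use $A\le2(A-1)$. If $1<A\le e$, take $k=\lceil1/\log A\rceil$, so that $A^k\le e^2$ and $1/k\le A-1$. If $A=1$, letting $k\to\infty$ excludes $N>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclid}]
By Lemma~\ref{homeo} and invariance of domain, $F$ is a homeomorphism onto a domain in $\Sph^n$. By Lemma~\ref{sobolev} it is quasiconformal. Replace $f$ by $\pi^{-1}\circ F$.

At almost every $x$, the quasiconformal map $f$ has an invertible differential $L$. At such a point, $f_r(z)=(f(x+rz)-f(x))/r$ converges locally uniformly to $Lz$. Fix a bounded continuous $u$ and a ball $B$. Translations and dilations preserve the seminorm, so the mean oscillation of $u\circ f_r$ on $B$ is at most $A[u]$ for small $r$. Letting $r\downarrow0$ gives $\mathcal N(L)\le A$. Now Lemma~\ref{linear} gives \eqref{dil}.
\end{proof}

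\section{Proof of Theorem \ref{iso}}

Rescale the metrics so that both diameters are at least $1$. Let $\Con(X)$ be the set of pairs $(x,r)\in X\times(0,\infty)$ with $r\le\diam X$. We regard these pairs as balls, and give $\Con(X)$ the metric
\[
h\big((x_1,r_1),(x_2,r_2)\big)=2\log\frac{d(x_1,x_2)+\max\{r_1,r_2\}}{\sqrt{r_1r_2}} .
\]
We use two results of Bonk and Schramm \cite[Sections 6--7]{BS}. First, the cone over a bounded metric space is Gromov hyperbolic and roughly geodesic, with absolute constants. By exhaustion, the same holds for unbounded spaces. Second, a rough quasi-isometry between such hyperbolic spaces induces a homeomorphism of their boundaries that is quasisymmetric in the visual metrics.

To identify the boundary, take $o=(x_0,1)$ as base point. The Gromov product of $B_i=(x_i,r_i)$, $i=1,2$, satisfies
\[
e^{-(B_1|B_2)_o}=\frac{d(x_1,x_2)+\max\{r_1,r_2\}}{a(B_1)\,a(B_2)},\qquad a(x,r)=d(x,x_0)+\max\{r,1\}.
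\]
Thus a sequence tends to the boundary exactly when either its centers converge and its radii tend to $0$, or $a\to\infty$ along it. The boundary is therefore $\widehat X$. Its visual metrics are comparable to powers of
\[
\widehat d(x_1,x_2)=\frac{d(x_1,x_2)}{(1+d(x_1,x_0))(1+d(x_2,x_0))},
\]
which has the same cross-ratios as $d$.

The next lemma recovers $h$ from the space BMO.

\begin{lemma}\label{dual}
For $B_1,B_2\in\Con(X)$, the quantities $1+h(B_1,B_2)$ and $1+\sup_{[u]\le1}|u_{B_1}-u_{B_2}|$ are comparable. Moreover, $[\log(t+d(\cdot,x))]\le C$ for all $t>0$ and $x\in X$.
\end{lemma}

\begin{proof}
Let $u=\log(t+d(\cdot,x))$, and let $B=B(z,r)$ with $r\le2\diam X$. Put $M=t+d(z,x)+r$, so that $u\le\log M$ on $B$. If $M\ge4r$, then $u\ge\log(M/2)$ on $B$. Otherwise, for $s\ge0$, the set $\{u<\log M-s\}$ lies in $B(x,4re^{-s})$. By \eqref{reverse} and doubling, its measure is at most $Ce^{-qs}\mu(B)$. In both cases
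\begin{equation}\label{log}
\avg_B|u-\log M|\le C .
\end{equation}
This proves the last assertion.

Now let $r_1\le r_2$ and $R=d(x_1,x_2)+r_2$. Then $h(B_1,B_2)=\log(R/r_1)+\log(R/r_2)$. With $x=x_1$ and $t=r_1$, inequality \eqref{log} gives
\[
u_{B_2}-u_{B_1}\ge\log(R/r_1)-C\ge\tfrac12h(B_1,B_2)-C .
\]
Conversely, let $[u]\le1$. Repeated doubling of $B_i$ gives $|u_{B_i}-u_{B(x_1,R)}|\le C(1+\log(R/r_i))$. Adding these two estimates proves the upper bound.
\end{proof}

\begin{lemma}\label{phi}
There is a map $\Phi:\Con(X)\to\Con(Y)$ such that
\[
|(u\circ f)_B-u_{\Phi(B)}|\le C[u]\qquad\text{for all $B\in\Con(X)$ and $u\in\BMO(Y)$.}
\]
\end{lemma}

\begin{proof}
Fix $B$, and let $\omega(E)$ be the density of $f^{-1}(E)$ in $B$. This is a probability measure on $Y$. It has no atoms, since $\nu$ has none by \eqref{reverse}. Closed balls are compact, so
\[
s=\inf\{t:\omega(B(y,t))\ge1/2\text{ for some }y\in Y\}
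\]
is positive and finite, and $s\le\diam Y$. Some ball of radius less than $2s$ has mass at least $1/2$. Cover it by $N=N(C_\nu)$ balls of radius $s/4$. One of them, $D$, satisfies $\omega(D)\ge1/(2N)$. By the definition of $s$, we also have $\omega(2D)<1/2$. Set $\Phi(B)=D$.

Let $[u]\le1$, put $b=(u\circ f)_B$, and let $G=\{|u-b|\le4NA\}$. Chebyshev's inequality gives $\omega(Y\setminus G)\le1/(4N)$. Thus $G\cap D$ and $Y\setminus2D$ both have $\omega$-measure at least $1/(4N)$. By Lemma~\ref{two}, both have density at least $c$ in a ball $D'$. The radius of $D'$ is at least half that of $D$, so
\[
\nu(G\cap D)\ge c\,\nu(D')\ge c\,\nu(D).
\]
Hence $|u_D-b|\le\avg_{G\cap D}\big(|u-u_D|+|u-b|\big)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{iso}]
Let $\Phi$ and $\Psi$ be the maps that Lemma~\ref{phi} gives for $f$ and $g$. By \eqref{bmo} and Lemmas~\ref{dual} and~\ref{phi},
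\[
h(\Phi B_1,\Phi B_2)\le C\big(1+h(B_1,B_2)\big),
\]
and the same holds for $\Psi$. For $v\in\BMO(X)$ we have $v=(v\circ g)\circ f$ almost everywhere. Therefore
\[
|v_B-v_{\Psi\Phi B}|\le|v_B-(v\circ g)_{\Phi B}|+|(v\circ g)_{\Phi B}-v_{\Psi\Phi B}|\le C[v].
\]
By Lemma~\ref{dual}, $\Psi\Phi$ is within bounded distance of the identity. The same is true of $\Phi\Psi$. So $\Phi$ is a rough quasi-isometry. Its boundary map $F:\widehat X\to\widehat Y$ is quasisymmetric for $\widehat d$, and hence quasi-M\"obius for $d$ \cite{Vaisala}.

We check that $F=f$ almost everywhere. Consider the functions $u=\log(1/j+d(\cdot,y))$, where $j\in\mathbb N$ and $y$ ranges over a countable dense subset of $Y$. Almost every $x$ satisfies $F(x)\ne\infty$ and is a Lebesgue point of all the functions $u\circ f$. For such $x$, the balls $\Phi(x,r)$ have centers tending to $F(x)$ and radii tending to $0$ as $r\downarrow0$. Lemmas~\ref{dual} and~\ref{phi} then give
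\[
\Big|\log\frac{1/j+d(f(x),y)}{1/j+d(F(x),y)}\Big|\le C .
\]
Letting $y\to F(x)$ and then $j\to\infty$ shows that $f(x)=F(x)$.

Finally, suppose that $F(X)=Y$. If the spaces are bounded, then $\widehat d$ is comparable to $d$. Otherwise $F(\infty)=\infty$, and we can take one point of the cross-ratio to be $\infty$. In both cases $F:X\to Y$ is quasisymmetric. It is also a BMO map, so Lemmas~\ref{weight} and~\ref{symmetry} give $\nu_F\in A_\infty(\mu)$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sharp}

\noindent{\bf The LLC condition.} Let $G\subset\mathbb C$ be a bounded Jordan domain whose area measure is doubling on $Y=\overline G$. Let $X=\overline{\mathbb D}$ be the closed unit disk with area measure. The Riemann map extends to a homeomorphism $f:X\to Y$, and this is always a BMO map. Indeed, restriction is bounded from $\BMO(Y)$ to $\BMO(G)$. Composition with $f$ is bounded from $\BMO(G)$ to $\BMO(\mathbb D)$, and there is a bounded extension from $\BMO(\mathbb D)$ to $\BMO(\mathbb C)$ \cite{Reimann,JonesExt}. Finally, restriction is bounded from $\BMO(\mathbb C)$ to $\BMO(X)$.

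A quasisymmetric image of the closed disk is LLC. So, among these targets, Theorem~\ref{main} holds \emph{exactly} when $Y$ is LLC. The outward cusp $\{0<x<1,\ |y|<x^2\}$ gives a target that satisfies (L1) but not (L2). The inward cusp $(-1,1)^2\setminus\{x\ge0,\ |y|\le x^2/2\}$ gives one that satisfies (L2) but not (L1). These examples also show that the LLC hypothesis cannot be moved from $Y$ to $X$.

\medskip
\noindent{\bf Continuity.} The Hilbert curve $f:[0,1]\to[0,1]^2$ is measure preserving, $\frac12$-H\"older continuous, and bijective up to null sets. It maps each interval $I$ into a ball $D$ of the square with $|D|\le C|I|$. Hence
\[
\avg_I|u\circ f-u_D|\le|I|^{-1}\int_D|u-u_D|\le C[u].
\]
Thus $f$ is a BMO map onto an LLC space, although the two spaces are not homeomorphic. So Theorem~\ref{main} does not extend to measurable bijections, and Theorem~\ref{iso} needs the bound in both directions.

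\medskip
\noindent{\bf Injectivity and uniform perfectness.} The fold $x\mapsto(|x_1|,x_2,\dots,x_n)$ is a BMO map of $\R^n$, so Theorem~\ref{euclid} fails for two-to-one maps. Next, give $\{0,1\}^{\mathbb N}$ the fair product measure and the two ultrametrics $2^{-k}$ and $2^{-k^2}$, where $k$ is the first index at which two sequences differ. The resulting doubling spaces have the same balls, and hence the same BMO seminorm. Only the first is uniformly perfect. So the identity is not quasisymmetric and, as the spaces are bounded, not quasi-M\"obius.

\medskip
\noindent{\bf The dilatation bound.} An invertible linear map $L$ sends each ball $B$ into a ball $D$ with $|D|\le H(L)^{n-1}|L(B)|$. The John--Nirenberg inequality on $D$ gives
\[
[u\circ L]\le C(n)\big(1+\log H(L)\big)[u];
\]
compare \cite{BK}. Thus, in every dimension $n\ge2$, no function of subexponential growth in $A$ can replace the right side of \eqref{dil}.

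\end{document}
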